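\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mth}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\calH}{{\mathscr H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Lap}{\Delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Bergman functions and microscopic densities]{Bergman functions of homogeneous weights and universality of microscopic densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20; 32A25; 60B20}
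\keywords{Bergman function; Fock-Sobolev space; microscopic density; universality}

\begin{abstract}
We determine the behaviour at infinity of the Bergman function of a Fock-Sobolev space whose weight is homogeneous, and either subharmonic or real-analytic. A single explicit integral gives the asymptotics uniformly in all directions, including those where the Laplacian of the weight vanishes or is negative. The exponential estimate stated by Ameur and Seo turns out to hold precisely when this Laplacian is radial, and we supply the correct error terms. We also prove their conjecture that the Bergman function is the only microscopic density at a bulk singularity, with an optimal rate of convergence in the non-degenerate case.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Microscopic potentials}
Fix $\lambda>0$ and $c>-1$, and put $\rho=2\lambda$. Given a real, continuous, $2\pi$-periodic function $q$, we set
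$$Q_0(re^{i\theta})=r^{\rho}q(\theta),\qquad V_0(z)=Q_0(z)-2c\log|z|.$$
We use the conventions $\Lap=\partial\dbar$ and $dA=dx\,dy/\pi$.

Our standing assumption is that $Q_0$ has a subharmonic minorant, and that the largest one, $\check Q_0=r^\rho\check q(\theta)$, is not harmonic. This holds if $Q_0$ is positive definite, and also if $Q_0$ is subharmonic but not harmonic. It means that
$$\kappa:=\check q''+\rho^2\check q$$
is a nonzero positive periodic measure on $\R$. Where $\kappa$ has a density, $\Lap\check Q_0=r^{\rho-2}\kappa(\theta)/4$. Choose a convex function $\check p$ on $\R$ with $\check p''=\kappa$, and put
$$p=\check p+q-\check q.$$

\subsection{The Bergman function}
Let $L^2_a(\mu_0)$ be the space of entire functions which are square-integrable with respect to $d\mu_0=e^{-V_0}dA$, and let $L_0$ be its reproducing kernel. We study the \emph{Bergman function} $R_0(z)=L_0(z,z)e^{-V_0(z)}$.

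For positive definite $Q_0$, real-analytic in $\C^*=\C\setminus\{0\}$, Ameur and Seo \cite[Theorems 1 and 4]{AS2} state that for some $\alpha>0$
\begin{equation}\label{AS}
R_0(z)=\Lap Q_0(z)\,(1+O(e^{-\alpha|z|^{\rho}})),\qquad z\to\infty.
\end{equation}
We shall see that in general both the main term and the error term must be changed. The main term is to be replaced by
\begin{equation}\label{sharp}
R^\sharp(re^{i\theta})=\frac1{4r^2}\int_\R\frac{e^{\xi\theta-tp(\theta)}}{\int_\R e^{\xi y-tp(y)}\,dy}\,d\xi,\qquad t=r^\rho .
\end{equation}
This expression does not depend on the choice of $\check p$, and it equals $\Lap Q_0$ when $Q_0$ is radial.

\begin{mth}\label{T1}
Suppose that $Q_0$ is subharmonic, or that $q$ is real-analytic. Then, uniformly in $\arg z$,
\begin{equation}\label{main}
R_0(z)=R^\sharp(z)\,(1+o(1)),\qquad z\to\infty.
\end{equation}
The hypothesis cannot be omitted: \eqref{main} fails for some positive $q\in C^{1,1}$.
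\end{mth}

\begin{ex}
Laplace's method applied to \eqref{sharp} gives the following special cases. In (b)--(d), $q$ is real-analytic.
\begin{enumerate}[label=(\alph*)]
\item If $\Lap Q_0$ is continuous and positive in $\C^*$, then $R_0\sim\Lap Q_0$.
\item If $\check q=q$ near $\theta$ and $\kappa$ vanishes to order $2m-2$ at $\theta$, then $R_0(re^{i\theta})\sim \mathrm{const}\cdot r^{\rho/m-2}$.
\item Let $(a,b)$ be a component of $\{\check q<q\}$, and suppose that $q''+\rho^2q$ has positive values $\kappa_a,\kappa_b$ at the endpoints. For fixed $u\in\R$,
$$R_0(re^{i(b+ur^{-\lambda})})\sim\tfrac12\Lap Q_0(re^{ib})\operatorname{erfc}(-u\sqrt{\kappa_b/2}).$$
\item In the same situation, along the ray $\arg z=a+\tau(b-a)$, $0<\tau<1$,
$$R_0(z)\sim\frac{(\pi\kappa_a^{1-\tau}\kappa_b^{\tau}/2)^{1/2}}{4(b-a)\sin\pi\tau}\,|z|^{\lambda-2}e^{-(Q_0-\check Q_0)(z)}.$$
\end{enumerate}
Non-subharmonic weights occur among the positive definite polynomials of \cite{AS2}. For instance, take $\rho=6$ and $q=(\cos2\theta-\frac9{10})^2+\frac1{100}$, for which $\Lap Q_0(1)<0$.
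\end{ex}

We turn to the error term. Call $\theta$ \emph{regular} if $\check q=q$ near $\theta$ and $\kappa(\theta)>0$.

\begin{mth}\label{T2}
Let $q$ be real-analytic. There are functions $b_j(\theta)$, independent of $c$, with $b_0=\kappa/4$ and $b_1=(\log\kappa)''/8$, such that on each compact set of regular directions $|b_j|\le C^{j+1}j^j$ and, for some $\delta,\alpha>0$,
\begin{equation}\label{expan}
r^2R_0(re^{i\theta})=\sum_{0\le j\le\delta t}b_j(\theta)\,t^{1-j}+O(e^{-\alpha t}),\qquad t=r^\rho\to\infty .
\end{equation}
In particular $R_0=\Lap Q_0+\frac12\Lap\log\Lap Q_0+O(|z|^{-2-\rho})$ there. Moreover, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the estimate \eqref{AS} holds for some $\alpha>0$;
\item $R_0(z)-\Lap Q_0(z)=o(|z|^{-2})$ as $z\to\infty$;
\item $\Lap Q_0$ is radially symmetric.
\end{enumerate}
\end{mth}

\begin{rem}
The polynomial $Q_0=|z|^4-\frac12|z|^2\re z^2$ satisfies all hypotheses of \cite{AS2}, and $\Lap Q_0>0$ in $\C^*$. For real $x\to\infty$ we get
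$$R_0(x)=\tfrac52x^2+\tfrac3{10}x^{-2}+O(x^{-6}),$$
which contradicts \eqref{AS}. The oversight is in the proof of \cite[Lemma 3.2]{AS2}, where a bound $\dbar_\omega F=O(\omega-\zeta)$ is used uniformly in $\zeta$. The leading coefficient there is $-\frac12\Lap\log\Lap Q(\zeta)$, which is in general of order $|\zeta|^{-2}$. The principal results of \cite{AKS} concern radial $Q_0$, for which \eqref{AS} is valid.
\end{rem}

\subsection{Microscopic densities}
Let $Q:\C\to\R\cup\{+\infty\}$ be lower semicontinuous, finite and continuous near $0$, with $\liminf_{\zeta\to\infty}Q(\zeta)/\log|\zeta|>2$. We suppose that $0$ is an interior point of the droplet, that is, of the support of the equilibrium measure \cite{ST}, and that
$$Q=Q_0+\re H+Q_1,\qquad Q_1(\zeta)=o(|\zeta|^\rho)\quad(\zeta\to0),$$
where $H$ is a holomorphic polynomial. This forces $Q_0$ to be subharmonic. Let
$$h(\zeta)=h_0(\zeta)+\textstyle\sum_j2c_j\log|\zeta-a_j|,\qquad h(0)=0,$$
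where the sum is finite, the $a_j\in\C^*$ are distinct, $c_j>-1$, and $h_0$ is continuous with $h_0\le C\log(2+|\zeta|)$. Put $nV_n=nQ-2c\log|\zeta|-h$.

Denote by $\bfk_n$ the reproducing kernel of the polynomials of degree less than $n$ in $L^2(e^{-nV_n}dA)$. Then $\bfR_n(\zeta)=\bfk_n(\zeta,\zeta)e^{-nV_n(\zeta)}$ is the one-point function of the random normal matrix ensemble with potential $V_n$. With $r_n=n^{-1/\rho}$ we define
\begin{gather*}
R_n(z)=r_n^2\,\bfR_n(r_nz),\\
L_n(z,w)=r_n^{2+2c}\,\bfk_n(r_nz,r_nw)\,e^{-n(H(r_nz)+\overline{H(r_nw)})/2}.
\end{gather*}
Subsequential limits of $R_n$ are called \emph{microscopic densities}.

\begin{mth}\label{T3}
$L_n\to L_0$ locally uniformly on $\C^2$. Thus $R_n\to R_0$ locally uniformly on $\C^*$ and in $L^1_{\rm loc}(\C)$, and $R_0$ is the only microscopic density.
\end{mth}

Theorems \ref{T1} and \ref{T2} therefore apply to microscopic densities, and they replace \cite[Theorem 3]{AS2}. At a non-degenerate singularity the convergence is quantitative up to macroscopic distances.

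\begin{mth}\label{T4}
Suppose in addition that $\Lap Q_0\ge c_0|z|^{\rho-2}$ with $c_0>0$, and that near the origin $\Lap h$ is bounded and $|\Lap Q_1|\le C|\zeta|^{\rho-2+\eps}$, where $0<\eps\le2$. Then there is $\delta_0>0$ such that, uniformly for large $n$ and $0<|\zeta|\le\delta_0$,
$$\bfR_n(\zeta)=r_n^{-2}R_0(\zeta/r_n)\,\bigl(1+O(r_n^\eps+|\zeta|^\eps)\bigr).$$
\end{mth}

\begin{rem}
For real-analytic $Q$ one can take $\eps=1$. Both error terms are attained by $Q=|\zeta|^\rho+|\zeta|^{\rho+\eps}$, $h=0$. Indeed, $1/L_n(0,0)=\int e^{-r_n^\eps|z|^{\rho+\eps}}d\mu_0$, while for fixed small $\zeta\neq0$ the quotient of the two densities tends to $\Lap Q(\zeta)/\Lap Q_0(\zeta)$, by \cite{Be}.
\end{rem}

\subsection{Comments}
Theorem \ref{T3} confirms the conjecture in \cite[Section 1.4]{AS1}, which was made for $c=0$ and non-degenerate singularities. That paper settles the case of homogeneous $Q$. In \cite{AS2} one finds the inequality $R\le R_0$ for every density $R$. In \cite{AKS} equality is proved when $Q$ is a radial function plus a harmonic polynomial and the droplet is connected with regular outer boundary. For smooth semipositive line bundles on compact manifolds, Marinescu and Savale \cite{MS} and Chiang \cite{Ch} obtain full expansions at points of finite type.

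As for Theorem \ref{T1}, the order of magnitude of the Bergman function is known for subharmonic weights with doubling Laplacian \cite{Cr,MOC}, and its leading term at points of positive curvature in the contact set is known from \cite{Be}. Error-function transitions and asymptotics off the contact set are studied, for regular compact droplets, in \cite{HW,CW}. I know of no earlier formula which holds uniformly through all these regimes, or for arbitrary subharmonic $Q_0$. I do not obtain a rate in \eqref{main} outside the regular directions.

The integral in \eqref{sharp} is the classical Bergman function of a translation-invariant weight, see e.g.\ \cite{Ha}. Combining a Paley-Wiener upper bound with $\dbar$-corrected test functions, as we do in Section \ref{local}, is the strategy of Cronvall and Wennman \cite{CW}. The expansion \eqref{expan} is a fairly direct consequence of the local theory in \cite{BBS,RSV,DHS}. The weighted estimate in Section \ref{rate} is in the spirit of \cite{Cr,Del}.

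\section{Preliminary estimates}

\subsection{The $\dbar$-equation}
We use H\"ormander's estimate in the following form (\cite[Section 4.2]{H}, \cite{Dem}). If $W$ is subharmonic in a plane domain and $\Lap W\ge\omega\ge0$, then $\dbar v=f$ has a solution with
\begin{equation}\label{H}
\int|v|^2e^{-W}dA\le\int|f|^2\omega^{-1}e^{-W}dA,
\end{equation}
provided that the right side is finite. Write $c^+=\max(c,0)$, and let $D(z,r)$ denote an open disc.

\begin{lem}\label{weight}
There are $T_0\ge1$ and $C$, depending only on $Q_0$ and $c$, with the following property. If $T\ge T_0$, and $\psi$ is subharmonic in $\C$ with $|\psi-\check Q_0|\le1$ in $D(0,5T)$, then there is a subharmonic function $W$ in $\C$ such that
\begin{gather*}
-2c^+\log^+(T/|z|)\le W-(\psi-2c\log|z|)\le C,\\
\Lap W\ge\tfrac12\Lap\psi+T^{-2}\one_{D(0,2T)}.
\end{gather*}
\end{lem}

\begin{proof}
Let $P$ be the Poisson integral of $\check Q_0$ in $D(0,4)$. Since $\check Q_0$ is not harmonic, $P>\check Q_0$ in this disc. For small $\delta>0$, the function $B=P+\delta(|z|^2-17)$ thus exceeds $\check Q_0+\delta$ for $|z|\le2$ and is less than $\check Q_0-\delta/2$ near $|z|=4$. Put $\tilde\psi=\max(\psi,T^\rho B(z/T))$ in $D(0,4T)$ and $\tilde\psi=\psi$ elsewhere. For large $T$ this function is subharmonic, $0\le\tilde\psi-\psi\le CT^\rho$, and $\Lap\tilde\psi=\delta T^{\rho-2}$ in $D(0,2T)$.

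Let $\Lambda=\log|z|^2$, except that if $c>0$ we redefine $\Lambda=\log T^2+|z|^2/T^2-1$ in $D(0,T)$. Then
$$W=\psi+\delta^{-1}(1+c^+)T^{-\rho}(\tilde\psi-\psi)-c\Lambda$$
has the stated properties once $\delta^{-1}(1+c^+)T^{-\rho}\le1/2$.
\end{proof}

We write $W_0$ for the weight obtained with $\psi=\check Q_0$ and $T=T_0$. Note that $W_0\le V_0+C$.

\subsection{Strips}
Put $w=x+iy$. By the Paley-Wiener theorem, a function which is holomorphic in a horizontal strip and square-integrable over smaller strips has the form $F(w)=\frac14\int\hat F(\xi)e^{-i\xi w/2}d\xi$. If $\nu$ is a positive measure on the corresponding interval and $M(\xi)=\int e^{\xi y}d\nu(y)$, then Plancherel's theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{PW}
\begin{gathered}
\|F\|_\nu^2:=\frac1\pi\iint|F|^2\,dx\,d\nu(y)=\frac14\int|\hat F|^2M\,d\xi,\\
|F(i\theta)|^2\le\|F\|_\nu^2\cdot\frac14\int_{\{\hat F\ne0\}}\frac{e^{\xi\theta}}{M(\xi)}\,d\xi.
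\end{gathered}
\end{equation}
The reproducing kernel at $i\theta$ corresponds to $\hat F=e^{\xi\theta/2}/M$.

Given $r>0$, $t=r^\rho$ and a \emph{sinusoid} $s(y)=\re(\gamma e^{i\rho y})$, we define the \emph{transform} of a function $f$ by
$$F(w)=f(re^w)\,r^{1+c}e^{(1+c)w}\exp(-t\gamma e^{\rho w}/2).$$
Put $\Phi=te^{\rho x}(q-s)(y)$ and $\check\Phi=te^{\rho x}(\check q-s)(y)$. Under $z=re^w$, the measure $|f|^2d\mu_0$ becomes $|F|^2e^{-\Phi}dA$. Hence, with $\|\cdot\|$ the norm of $L^2(\mu_0)$,
\begin{equation}\label{extremal}
r^2R_0(re^{i\theta})=e^{-\Phi(i\theta)}\sup\{|F(i\theta)|^2:\ f\in L^2_a(\mu_0),\ \|f\|\le1\}.
\end{equation}

\subsection{Flat intervals}\label{flat}
We call the components of $\{\check q<q\}$ \emph{gaps}, and those of $\R\setminus\supp\kappa$ \emph{flat intervals}. On a flat interval $\check q$ is a sinusoid. By maximality of $\check q$, every gap lies in a flat interval. A gap has length at most $\pi/\rho$, since otherwise we could add a small positive arch of a sinusoid to $\check q$.

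For the rest of this section, $q$ is real-analytic. Then $\kappa_0=q''+\rho^2q$ is not identically zero. The function $\check q$ is semiconvex, so it is differentiable where it touches $q$. Integrating by parts over a gap $(y',y'')$ gives $\int\kappa_0(y)\sin\rho(y-y')\,dy=0$, so each gap contains a zero of $\kappa_0$. Thus there are finitely many gaps per period, $\check q\in C^1$, and $\kappa=\kappa_0\one_{\{\check q=q\}}$.

Fix a flat interval $(a,b)$; then $b-a<2\pi$. Let $s$ be the sinusoid which equals $\check q$ on it, and put $g=q-s$. Just outside $[a,b]$ we have $\check q=q$ and $g>0$. In $[a,b]$ the function $g\ge0$ has finitely many zeros
$$a=y_1<\dots<y_N=b,$$
of even orders $1/\beta_j$. With a small fixed $\eta>0$, put
$$\ell_j=t^{-\beta_j},\qquad m_j(\tau)=\int_{-\eta}^\eta e^{-\tau g(y_j+u)}du\sim A_j\tau^{-\beta_j}\quad(\tau\to\infty).$$

\begin{lem}\label{trace}
Let $t$ be large, and let $F$ be holomorphic in $\Sigma=\{a-\ell_1<y<b+\ell_N\}$. Suppose that $\int_\Sigma|F|^2e^{-\Phi}dA\le1$, and that $\log^+|F|=o(e^{\rho|x|})$ as $|x|\to\infty$ with $a\le y\le b$. Then $Fe^{-\eps w^2}$ is bounded for $a\le y\le b$ whenever $\eps>0$, and
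\begin{equation}\label{crude}
\ell_j^2|F(x+iy_j)|^2+\ell_j\int_x^{x+1}|F(x'+iy_j)|^2dx'\le Ce^{C|x|}.
\end{equation}
The hypotheses hold if $F$ is the transform of an entire $f$ with $\|f\|\le1$. In that case, for each fixed $X$ and uniformly in $f$,
\begin{equation}\label{fine}
\sum_j\frac1\pi\int_{-X}^X|F(x+iy_j)|^2\,m_j(te^{\rho x})\,dx\le1+o(1),\qquad t\to\infty.
\end{equation}
\end{lem}

\begin{proof}
On the disc of radius $\ell_je^{-\rho|x|}$ about $x+iy_j$ we have $\Phi\le C$, so \eqref{crude} follows from the sub-mean inequality. Since $y_{j+1}-y_j\le\pi/\rho$, the Phragm\'en-Lindel\"of principle then shows that $Fe^{-\eps w^2}$ is bounded.

If $f\in L^2_a(\mu_0)$, the sub-mean inequality gives $\log|f|^2\le Q_0+o(|z|^\rho)$. The indicator of $f^2$ is thus a trigonometrically convex minorant of $q$, so it is at most $\check q$. Hence $\log|f|^2\le\check Q_0+o(|z|^\rho)$ (see \cite[Chapter I]{L}), which is the required growth condition.

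To prove \eqref{fine}, take a smooth $\omega\ge0$ supported in $[x_1-\delta,x_1]$, and put $\tau=te^{\rho x_1}$ and $A(u)=\int|F(x+iy_j+iu)|^2\omega(x)\,dx$. Since $|F|^2$ is subharmonic, $A''\ge-\int|F|^2\omega''dx$. For fixed $T$, the function $\Phi$ is bounded when $x\in\supp\omega$ and $|u|\le T\ell_j$. Integrating twice, we therefore get
$$2A(0)\le A(u)+A(-u)+O(\ell_j),\qquad |u|\le T\ell_j .$$
In this range $e^{-\tau g(y_j+u)}$ is even in $u$ up to a factor $1+o(1)$, and it is at most $e^{-\Phi}$. Consequently
$$A(0)\int_{|u|\le T\ell_j}e^{-\tau g(y_j+u)}du\le\iint_{|y-y_j|\le T\ell_j}|F|^2e^{-\Phi}\omega\,dx\,dy+o(1).$$
Sum over $j$ and over a partition of unity in $x$. Then let $t\to\infty$, $T\to\infty$ and $\delta\to0$, in that order.
\end{proof}

\section{Asymptotics for the Bergman function}

In this section we prove Theorem \ref{T1}. It is enough to show that every sequence $z_n=re^{i\theta}\to\infty$ has a subsequence along which $R_0/R^\sharp\to1$. We usually suppress the index $n$, pass to subsequences freely, and assume that $\theta\to\theta_*$.

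Given a direction $\vartheta$, let $s$ be the sinusoid with the same value and right derivative at $\vartheta$ as $\check q$, and normalize $\check p(\vartheta)=\check p'_+(\vartheta)=0$. Then
$$\check p(\vartheta+y)=\int|y-u|\,d\kappa(\vartheta+u),\qquad(\check q-s)(\vartheta+y)=\int\frac{\sin\rho|y-u|}{\rho}\,d\kappa(\vartheta+u),$$
with integration over $(0,y]$ or $(y,0]$. Thus, uniformly in $\vartheta$,
\begin{equation}\label{compare}
(\check q-s)(\vartheta+y)=(1+O(y^2))\,\check p(\vartheta+y),\qquad y\to0.
\end{equation}
We define a bounded scale $\ell=\ell(t,\vartheta)$ by $t\max_\pm\check p(\vartheta\pm\ell)=1$, and distinguish four cases.
\begin{enumerate}[label=(\Alph*)]
\item With $\vartheta=\theta$, we have $\ell\to0$, and the distance from $\theta$ to the gaps (if any), divided by $\ell$, tends to infinity.
\item With $\vartheta=\theta$, we have $\ell\to\ell_*>0$, and $Q_0$ is subharmonic.
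\item $q$ is real-analytic and $(\theta-b)/\ell_N$ converges, for some flat interval $(a,b)$. Here we take $\vartheta=b$. The endpoint $a$ is treated by symmetry.
\item $q$ is real-analytic, and both $(\theta-a)/\ell_1$ and $(b-\theta)/\ell_N$ tend to $+\infty$.
\end{enumerate}
These cases are exhaustive. This is clear if $Q_0$ is subharmonic. If $q$ is real-analytic and $\theta_*$ is interior to $\supp\kappa$, we are in case (A). The same is true if $\theta\to b$ and $(\theta-b)/\ell_N\to+\infty$. Indeed, then $t\check p(\theta+\delta(\theta-b))\ge c_0\delta^2t(\theta-b)^{1/\beta_N}\to\infty$ for each small $\delta>0$, so $\ell=o(\theta-b)$.

\subsection{Cases (A), (B) and (C)}\label{local}
Write $\theta=\vartheta+\ell u_n$, where $u_n\to u_*$, and put $\ell_*=\lim\ell$. We rescale by
$$\phi_n(y)=tp(\vartheta+\ell y),\qquad\Phi_n(w)=\Phi(i\vartheta+\ell w),\qquad F_n(w)=\ell F(i\vartheta+\ell w),$$
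and we define $\check\phi_n$, $\check\Phi_n$ likewise. The $\check\phi_n$ are convex and non-negative, with $\check\phi_n(0)=0$ and $\max\check\phi_n(\pm1)=1$. We may assume that they converge to a convex function $\check\phi$ locally uniformly on an open interval $Y\supset(-1,1)$, and to $\check\phi=+\infty$ outside $\overline Y$.

In cases (A) and (B) put $\phi=\check\phi$. In case (C) we have $Y=\R$ and $\check\phi=(y^+)^{1/\beta_N}$, and we put $\phi=y^{1/\beta_N}$. Then $\phi_n\to\phi$. In cases (A) and (C), \eqref{compare} shows that $\Phi_n\to\phi(y)$ and $\check\Phi_n\to\check\phi(y)$ almost everywhere, and locally uniformly for $y\in Y$. In case (B), $\theta_*$ lies in a flat interval, of which $Y$ is the rescaled copy. Then $\phi=0$ on $Y$, and the same convergence holds for $y$ in some open interval $Y'\supset\overline Y$.

Let $J$ be the interior of $\{\xi:\int e^{\xi y-\check\phi}dy<\infty\}$. It contains $(0,1)$ or $(-1,0)$, and in case (C) it equals $(0,\infty)$. With $M(\xi)=\int e^{\xi y-\phi}dy$, we shall prove that both $\ell^2r^2R^\sharp(z_n)$ and $\ell^2r^2R_0(z_n)$ converge to
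$$K_\infty=\frac14\int_J\frac{e^{\xi u_*-\phi(u_*)}}{M(\xi)}\,d\xi\in(0,\infty).$$

\emph{The function $R^\sharp$.} Let $M_n(\xi)=\int e^{\xi y-\phi_n}dy$. For $\xi\in J$, convexity gives $\phi_n(y)-\xi y\ge\check\phi_n(y)-\xi y\ge\delta|y|-C$ for large $n$, so $M_n(\xi)\to M(\xi)$. For $\xi\notin\overline J$ we have $M_n(\xi)\to\infty$. In cases (A) and (B) this is Fatou's lemma. In case (C) the zero of $p$ at $a$ contributes at least $t^{-1}e^{|\xi|(b-a)/2\ell}$. Finally, the $\phi_n$ are bounded near $u_*$, so $e^{\xi u_n}/M_n(\xi)\le Ce^{-\delta|\xi|}$. Dominated convergence gives $\ell^2r^2R^\sharp(z_n)\to K_\infty$.

\emph{Upper bound for $R_0$.} The rescaled extremal functions $F_n$ in \eqref{extremal} form a normal family in $\{y\in Y\}$. By Fatou's lemma, a limit $F_\infty$ satisfies $\int|F_\infty|^2e^{-\phi}dA\le1$. In view of \eqref{PW}, it suffices to show that $\hat F_\infty=0$ outside $\overline J$. In cases (A) and (B) this holds because $M=\infty$ there. In case (C), \eqref{crude} and the three-lines theorem give
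$$|F(w)e^{-w^2}|^2\le C\ell^{-2}t^{C(b-y)},\qquad a\le y\le b.$$
Since $\ell\log t\to0$, the limit $F_\infty$ is bounded in the lower half-plane. Being square-integrable on $\R$, it belongs to the Hardy space of that half-plane. Hence $\hat F_\infty=0$ on $(-\infty,0)$.

\emph{Lower bound for $R_0$.} Let $G_0$ be an entire function with $\hat G_0\in C_0^\infty(J)$, and put $G=G_0e^{-\eps\ell_*w^2}$. The Gaussian factor is present only in case (B), where $Y$ is bounded. By \eqref{PW}, the quotient $|G(iu_*)|^2e^{-\phi(u_*)}/\int|G|^2e^{-\phi}dA$ can be made arbitrarily close to $K_\infty$. Moreover,
\begin{equation}\label{decay}
\int|G|^2(1+|w|)^4e^{6\ell_*|x|-\check\phi(y)}dA<\infty.
\end{equation}
Let $\chi(w)=\chi_0(w/T)$, where $\chi_0$ is a smooth cut-off equal to $1$ on the unit disc. In case (B), multiply $\chi$ also by a cut-off in $y$ which is supported in $Y'$ and equals $1$ near $\overline Y$. Let $f_0$ be the compactly supported function whose rescaled transform is $\chi G$. Then
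$$\limsup\|f_0\|^2\le\int|G|^2e^{-\phi}dA.$$
(If the flat interval in case (B) has length $2\pi$, two sheets overlap near one ray, and we add their contributions. At each point of the overlap $\Phi_n\to\infty$ on one of the sheets, so this affects neither the limiting estimates nor the value at $z_n$.)

We correct $f_0$ by redistributing a small part of the Riesz mass of $W_0$. In the rescaled variable, the Riesz measure of $\check Q_0$ is $(4\pi)^{-1}e^{\rho\ell x}dx\otimes\check\phi_n''$, and $\check\phi_n''([-1,1])\ge1$. Put $z_0=re^{i\vartheta}$ and $d=r\ell$. It follows that $\frac12\Lap\check Q_0$ dominates a measure $\nu$, of fixed mass $\gamma_0>0$, which is an average of measures with density $O(1/d)$ on radial segments within distance $O(d)$ of $z_0$. Its potential $U(z)=\int\log|z-z'|^2d\nu(z')$ therefore equals $\gamma_0\log(d^2+|z-z_0|^2)+O(1)$. The weight
$$W=W_0-U+\gamma_0\log(d^2+|z-z_0|^2)$$
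thus satisfies $W=W_0+O(1)$ and $\Lap W\ge\gamma_0d^2(d^2+|z-z_0|^2)^{-2}$. By \eqref{H} we can solve $\dbar v=\dbar f_0$ with
$$\|v\|^2\le C\int|G\,\dbar\chi|^2(1+|w|)^4e^{6\ell|x|-\check\Phi_n}dA,$$
where $C$ is independent of $n$ and $T$. By \eqref{decay}, the right side tends to $0$ when first $n\to\infty$ and then $T\to\infty$. The rescaled transform of $v$ is holomorphic near $iu_*$, so its value at $iu_n$ is $O(\|v\|)$. Testing \eqref{extremal} with the entire function $f_0-v$ gives $\liminf\ell^2r^2R_0(z_n)\ge K_\infty$.

\subsection{Case (D)}
We use the notation of Section \ref{flat}, and normalize $p=g$ on $[a,b]$. The idea is that the norm concentrates on the lines $y=y_j$. Put $m_j=m_j(t)$ and
$$M_*(\xi)=\sum_jm_je^{\xi y_j},\qquad K(\theta)=\frac14\int\frac{e^{\xi\theta}}{M_*}\,d\xi.$$
We shall prove that both $r^2R^\sharp$ and $r^2R_0$ are asymptotic to $e^{-tg(\theta)}K$, where $K=K(\theta)$.

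Let $k$ be the reproducing kernel at $i\theta$ for $\nu=\sum m_j\delta_{y_j}$, so that $k(i\theta)=K$. It is holomorphic for $2a-\theta<y<2b-\theta$. Put
$$I(y)=\frac1\pi\int|k(x+iy)|^2dx=\frac14\int\frac{e^{\xi(\theta+y)}}{M_*^2}\,d\xi,\qquad\pi_j=\frac{m_jI(y_j)}K.$$
Then $\sum\pi_j=1$, and an integration by parts gives $\sum\pi_jy_j=\theta$. Let $d_j=1/\log t$, except that $d_1$ and $d_N$ are reduced to $(\theta-a)/2$ and $(b-\theta)/2$, respectively, if these are smaller. Then $d_j/\ell_j\to\infty$.

\begin{lem}\label{model}
\begin{enumerate}[label=(\roman*)]
\item We have $m_jI(y)\le CKt^{C|y-y_j|}$ for $a-d_1\le y\le b+d_N$. For $|u|\le d_j$,
$$m_j\int|k(x+iy_j+iu)-k(x+iy_j)|^2dx\le C(u/d_j)^2K.$$
\item $r^2R^\sharp(z_n)\sim e^{-tg(\theta)}K$.
\item There is an affine function $L$, independent of $n$, such that $\gamma_j:=\beta_j-L(y_j)\ge0$ for all $j$, and $\pi_j\to0$ whenever $\gamma_j>0$.
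\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $I$ is log-convex and $I(y_i)\le K/m_i$ for all $i$. This gives the first bound on $[a,b]$. Let $\xi_1$ be a large constant times $\log t$, so that $M_*\asymp m_Ne^{\xi b}$ for $\xi\ge\xi_1$. Splitting the integral at $\xi_1$, we find
\begin{equation}\label{shift}
K(\theta+u)\le CK(\theta),\qquad0\le u\le d_N.
\end{equation}
Since $m_NI(b+u)\le K(\theta+u)$, the first bound extends to $b+d_N$, and by symmetry to $a-d_1$. The second follows from the first by Plancherel's theorem, since $(e^{\xi u/2}-1)^2\le(u/d_j)^2(e^{\xi d_j}+e^{-\xi d_j})$.

(ii) Let $M(\xi)=\int e^{\xi y-tp(y)}dy$. For $|u|\le T\ell_j$, the function $tp(y_j+u)$ is even in $u$, and equal to $tg(y_j+u)$, up to an error $o(1)$. As $\cosh\xi u\ge1$, we get $M\ge(1-o(1))M_*$ uniformly in $\xi$.

Conversely, consider the window $-(d_1\ell_1)^{-1/2}\le\xi\le(d_N\ell_N)^{-1/2}$. By \eqref{shift}, its analogue at $a$, and Chebyshev's inequality, the complement of the window contributes $o(K)$ to $K$. Inside the window, Laplace's method gives $M\sim M_*$ uniformly. Indeed, for $|\xi|\le\log^2t$ each zero contributes $(1+o(1))m_je^{\xi y_j}$. For $\xi>\log^2t$ only the zero $b$ matters, and $\xi\ell_N\to0$. Negative $\xi$ are treated in the same way.

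(iii) Let $\check\beta$ be the largest convex function on $[a,b]$ with $\check\beta(y_j)\le\beta_j$, and let $L$ be a supporting line at $\theta_*$. If $\theta_*$ is $a$ or $b$, the claim follows from $\sum\pi_jy_j=\theta$. Otherwise, consider
$$\Psi(\sigma)=\log\int e^{\xi\theta}\Bigl(\sum_jm_je^{\xi y_j-\sigma\beta_j}\Bigr)^{-1}d\xi.$$
The integrand is log-concave in $(\xi,\sigma)$, so $\Psi$ is concave by Pr\'ekopa's theorem \cite{P}. Also $\Psi'(0)=\sum\pi_j\beta_j$. Put $\tau=te^\sigma$ and $\xi=\xi'\log\tau$. The sum is then comparable to $\tau^{\max_j(\xi'y_j-\beta_j)}$, whence
$$\Psi(\sigma)=(\log t+\sigma)\check\beta(\theta_*)+o(\log t),\qquad|\sigma|\le\tfrac12\log t.$$
By concavity $\Psi'(0)\to\check\beta(\theta_*)=L(\theta_*)$. Thus $\sum\pi_j\gamma_j=\Psi'(0)-L(\theta)\to0$.
\end{proof}

The function $xL(y)$ is harmonic, so for $\eps>0$ there are entire functions $E_\pm$ with
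$$|E_\pm(w)|^2=e^{\pm\rho xL(y)-2\eps x^2+2\eps(y-\theta)^2},\qquad E_\pm(i\theta)=1.$$
They will absorb the factor $m_j(te^{\rho x})/m_j\approx e^{-\rho\beta_jx}$ on the lines which carry the mass of $k$.

\emph{Upper bound for $R_0$.} Let $F$ be the transform of an entire $f$ with $\|f\|\le1$. By Lemma \ref{trace} we can use the reproducing formula
$$F(i\theta)=\sum_j\frac{m_j}\pi\int(FE_-\bar k)(x+iy_j)\,dx.$$
By \eqref{crude}, the $j$-th term is at most $C_\eps(\pi_jK)^{1/2}$ in modulus, which is $o(K^{1/2})$ if $\gamma_j>0$. If $\gamma_j=0$, then on $y=y_j$ we have $m_j|E_-|^2\le(e^{C\eps}+o(1))\,m_j(te^{\rho x})$ for $|x|\le X$. We apply the Cauchy-Schwarz inequality to the sum of these terms, using \eqref{fine} for $|x|\le X$ and \eqref{crude} for $|x|>X$. Letting $n\to\infty$, $X\to\infty$ and $\eps\to0$, we obtain $\sup|F(i\theta)|^2\le(1+o(1))K$.

\emph{Lower bound for $R_0$.} Fix $T\ge1$. Let $\chi(y)$ be a smooth cut-off which equals $1$ on $[a-T\ell_1,b+T\ell_N]$ and vanishes outside $[a-2T\ell_1,b+2T\ell_N]$, with $|\chi'|\le C/\ell_1$ and $|\chi'|\le C/\ell_N$ on the two transition bands. Let $f_0$ be the function with transform $F_0=\chi kE_+$. It vanishes to infinite order at the origin, and $F_0(i\theta)=K$.

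For $T'\ge0$, let $B(T')$ be the set of $y\in\supp\chi$ with $|y-y_j|\ge T'\ell_j$ for all $j$. We claim that for large $n$ and all $x$,
\begin{equation}\label{tail}
\int_{B(T')}I(y)\,e^{-te^{\rho x}g(y)}dy\le\frac{CKe^{C|x|}}{1+T'},
\end{equation}
with $C$ independent of $T$ and $T'$. By Lemma \ref{model}(i), the points nearest to $y_j$ contribute at most
$$CK\int_{T'\le|u|\le C/\ell_j}\exp\bigl(C|u|\ell_j\log t-c_0e^{\rho x}|u|^{1/\beta_j}\bigr)\,du.$$
If $e^{\rho x}\ge\ell_j^{1/2}$, the first term in the exponent is at most half of the second for $|u|\ge1$, and \eqref{tail} follows since $1/\beta_j\ge2$. If $e^{\rho x}<\ell_j^{1/2}$, every power of $t$ is at most $e^{C|x|}$, and \eqref{tail} follows again.

We use \eqref{tail} on each unit interval in $x$ and sum against the Gaussian factor of $E_+$. The region $y\in B(T)$ contributes at most $C_\eps K/T$ to $\|f_0\|^2$. The region $|x|>X$ contributes at most $K$ times a quantity which tends to $0$ as $X\to\infty$. In the remaining region, Lemma \ref{model}(i) allows us to replace $k(x+iy)$ by $k(x+iy_j)$, with an error $o(K)$. Its contribution is therefore at most
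$$K\sum_j\pi_j\sup_xe^{-\rho\gamma_jx-2\eps x^2+C\eps}+o(K)\le(e^{C\eps}+o(1))K,$$
by Lemma \ref{model}(iii). Hence $\limsup\|f_0\|^2/K\le e^{C\eps}+C_\eps/T$.

The transition bands lie in $B(T)$. On them $\check\Phi=\Phi$ and $\Lap\Phi\ge c_0e^{\rho x}|\chi'|^2$. Also $e^{-W_0}\le e^{C|x|}e^{-V_0}$ there, by Lemma \ref{weight}. Thus \eqref{H} with the weight $W_0$, together with \eqref{tail}, gives a solution of $\dbar v=\dbar f_0$ with $\|v\|^2\le C_\eps K/T$.

The function $f=f_0-v$ belongs to $L^2_a(\mu_0)$. The transform $F_0-F$ of $v$ is holomorphic in $\Sigma$ and obeys the growth condition in Lemma \ref{trace}. Applying \eqref{PW} and \eqref{crude} to $(F_0-F)E_-$, we get
$$|K-F(i\theta)|^2\le C_\eps K\|v\|^2\le C_\eps K^2/T.$$
Letting $n\to\infty$, $T\to\infty$ and $\eps\to0$ gives $\sup|F(i\theta)|^2\ge(1-o(1))K$ in \eqref{extremal}. This completes case (D), and with it the proof of \eqref{main}.

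\subsection{A counterexample}
Take $\rho=2$ and $b=-a=\pi/8$. Put $G(u)=u^2(1+\frac1{10}\sin\log|u|)$, so that $1<G''<3$ for $u\ne0$. Near $[a,b]$, let $q_1(y)=\cos2y+G((|y|-b)^+)$. Continue $q_1$ by tangent sinusoids until it reaches the value $1/10$, then by that constant, and round off the two convex corners. This gives a positive periodic $q_1\in C^{1,1}$ with $q_1''+4q_1\ge0$.

To obtain $q$, add a $C^{1,1}$ function which vanishes outside $(a,b)$, is positive inside, and equals $G(y-a)$ and $G(y-b)$ near the respective endpoints. Since $b-a<\pi/\rho$, we have $\check q=q_1$. The function $g$ has two zeros in $[a,b]$, and
$$m_1(\tau)=m_2(\tau)\sim\int_\R e^{-\tau G}du=\tau^{-1/2}\mu(\log\tau).$$
Here $\mu$ is positive, real-analytic and $4\pi$-periodic. It is not constant, by uniqueness of Laplace transforms.

Lemma \ref{trace} and Lemma \ref{model}(ii) remain valid with $\beta_j=1/2$ and $\theta=0$. Indeed, their proofs only need $g(y_j+u)$ to be even and comparable to $u^2$, and $\tau m_j'/m_j$ to be bounded. Let $t\to\infty$ through a geometric sequence of ratio $e^{4\pi}$ on which $\mu(\log t)$ is minimal. Let $U$ be the bounded harmonic function in $a<y<b$ with boundary values $\log(\mu(\log t+2x)/\mu(\log t))\ge0$. It does not depend on $t$, and $U(0)>0$.

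Apply \eqref{PW} to $FE_-e^{(U+i\tilde U)/2}$, where $L=1/2$ and $\tilde U$ is conjugate to $U$. On both boundary lines $m_j|E_-|^2e^U\le(e^{C\eps}+o(1))m_j(te^{2x})$ for $|x|\le X$. As before, \eqref{fine} and \eqref{crude} give $|F(0)|^2e^{U(0)}\le(1+o(1))K$. Hence $\limsup R_0/R^\sharp\le e^{-U(0)}<1$ along this sequence. Theorem \ref{T1} is proved. \qed

\section{Asymptotics in regular directions}

In this section we prove Theorem \ref{T2}. Let $\zeta_0=e^{i\theta_0}$ with $\theta_0$ regular, and let $Q_0(\zeta,\bar\eta)$ be the polarization of $Q_0$ near $\zeta_0$. We use the following result, \cite[Theorem 1.1]{DHS}. There are small neighbourhoods $U\Subset V$ of $\zeta_0$ and an amplitude
$$a_t(\zeta,\bar\eta)=\sum_{0\le j\le\delta t}B_j(\zeta,\bar\eta)\,t^{1-j},\qquad|B_j|\le C^{j+1}j^j,$$
with holomorphic $B_j$, such that every holomorphic function $u$ in $V$ satisfies
\begin{equation}\label{repro}
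\Bigl\|u-\int_Va_t(\cdot,\bar\eta)e^{tQ_0(\cdot,\bar\eta)}u(\eta)e^{-tQ_0(\eta)}dA(\eta)\Bigr\|_U\le Ce^{-\alpha t}\|u\|_V.
\end{equation}
The norms are those of $L^2(e^{-tQ_0}dA)$ over $U$ and $V$. On the diagonal, $B_0=\Lap Q_0$ and $B_1=\frac12\Lap\log\Lap Q_0$, see \cite{BBS}.

Let $\mathcal K$ be the reproducing kernel of the entire functions in $L^2(|\zeta|^{2c}e^{-tQ_0}dA)$. By homogeneity, $r^2R_0(r\zeta)=\mathcal K(\zeta,\zeta)|\zeta|^{2c}e^{-tQ_0(\zeta)}$. Fix a branch of $\zeta^c$ in $V$ and a cut-off $\chi\in C_0^\infty(V)$ equal to $1$ on $U$. For $\zeta$ close to $\zeta_0$, put
$$f_0(\eta)=\chi(\eta)\,\eta^{-c}\,\overline{a_t(\zeta,\bar\eta)e^{tQ_0(\zeta,\bar\eta)}}\,e^{-tQ_0(\zeta)/2}.$$
Recall that $2\re Q_0(\zeta,\bar\eta)\le Q_0(\zeta)+Q_0(\eta)-c_0|\zeta-\eta|^2$, and that the sub-mean inequality on discs of radius $1/t$ costs only a power of $t$. Applying \eqref{repro} to $u=\eta^cf$ we get, with a smaller $\alpha$,
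$$\bigl|f(\zeta)\zeta^ce^{-tQ_0(\zeta)/2}-\langle f,f_0\rangle\bigr|\le Ce^{-\alpha t}\|f\|$$
for all $f$ in the space. Moreover, $\dbar f_0$ is exponentially small in norm, and $\check Q_0=Q_0$ on $V$. By \eqref{H} with the weight $W_0(r\zeta)$, there is an entire $f_1$ such that $\|f_1-f_0\|$ is exponentially small. It follows that $f_1$, and hence $f_0$, is exponentially close in norm to $\overline{\zeta^c}e^{-tQ_0(\zeta)/2}\mathcal K(\cdot,\zeta)$. The difference is holomorphic in $U$, so we may evaluate at $\zeta$ and obtain
$$r^2R_0(r\zeta)=a_t(\zeta,\bar\zeta)+O(e^{-\alpha t}).$$
Decreasing $\delta$ changes $a_t$ by an exponentially small amount, so \eqref{expan} follows by compactness.

It is clear that (i) implies (ii). If (ii) holds, then $b_1=0$ on an interval of regular directions; such an interval exists by Section \ref{flat}. There $\kappa_0=Ae^{B\theta}$. Since $\kappa_0$ is real-analytic and periodic, it is constant, which is (iii).

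If (iii) holds, then $\kappa_0$ is a positive constant and all directions are regular. Locally $Q_0$ is then $A|\zeta^\lambda|^2$ plus a harmonic function. The mean value property in the coordinate $\zeta^\lambda$ gives \eqref{repro} with $a_t=tA\lambda^2(\zeta\bar\eta)^{\lambda-1}$, and (i) follows. \qed

\section{Identification of microscopic densities}

Put
$$\tilde V_n(z)=n(Q-\re H)(r_nz)-h(r_nz)-2c\log|z|,$$
so that $\tilde V_n-V_0\to0$ locally uniformly. The function $L_n$ is the reproducing kernel of
$$\calH_n=\{P(z)e^{-nH(r_nz)/2}:\ P\text{ a polynomial of degree}<n\}\subset L^2(e^{-\tilde V_n}dA),$$
and $R_n(z)=L_n(z,z)e^{-\tilde V_n(z)}$.

Let $\check Q$ be the obstacle function of $Q$ (\cite[Sections I.1 and I.4]{ST}). It is subharmonic, $\check Q\le Q$ almost everywhere, $\check Q=Q$ near $0$, and $\check Q-2\log^+|\zeta|$ is bounded. Let $h_-=\sum_{c_j<0}2c_j\log|\zeta-a_j|$. For a large fixed integer $N$, define the subharmonic function
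$$\psi_n(z)=\bigl[(n-N)\check Q-n\re H-h_-\bigr](r_nz)+NQ(0)+h_-(0).$$
Then $\psi_n\to Q_0$ locally uniformly; in particular $Q_0=\check Q_0$. For large $N$ we have $h-h_-\le N\check Q+C$, and hence $\psi_n-2c\log|z|\le\tilde V_n+C$ almost everywhere.

For fixed $T\ge T_0$ and large $n$, Lemma \ref{weight} applies to $\psi_n$. The resulting weight $W$ satisfies $W\le\tilde V_n+C$, with $C$ independent of $n$ and $T$. At infinity, $W+n\re H(r_nz)\le(2(n-N)+C')\log|z|+O(1)$, where $C'$ depends only on $c$ and the $c_j$. Therefore, if $N$ is large enough,
\begin{equation}\label{degree}
\text{every entire function in }L^2(e^{-W}dA)\text{ belongs to }\calH_n.
\end{equation}

\subsection{Proof of Theorem \ref{T3}}
The unit balls of the spaces $\calH_n$ form a normal family, and by Fatou's lemma their limits lie in the unit ball of $L^2_a(\mu_0)$. Hence the $L_n$ are locally bounded and $\limsup L_n(z,z)\le L_0(z,z)$.

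Conversely, let $f\in L^2_a(\mu_0)$. Take $\chi\in C_0^\infty(D(0,2T))$ with $0\le\chi\le1$, $\chi=1$ on $D(0,T)$ and $|\dbar\chi|\le C/T$. On $\supp\dbar\chi$ we have $\Lap W\ge T^{-2}$ and $W\ge V_0-C$. By \eqref{H} we can solve $\dbar v=f\dbar\chi$ with
$$\int|v|^2e^{-\tilde V_n}dA\le C\int|v|^2e^{-W}dA\le C\int_{|z|\ge T}|f|^2d\mu_0=:\delta(T)^2.$$
By \eqref{degree}, $\chi f-v\in\calH_n$, and its norm is at most $\|f\|+\delta(T)+o(1)$. Since $v$ is holomorphic in $D(0,T)$, we have $|v(z)|\le C_z\delta(T)$ at any fixed $z$. Letting $n\to\infty$ and then $T\to\infty$ gives $\liminf L_n(z,z)\ge|f(z)|^2/\|f\|^2$.

Thus $L_n(z,z)\to L_0(z,z)$. The kernels are locally bounded and entire in $z$ and $\bar w$, so their limits are determined by the diagonal values. The theorem follows. \qed

\subsection{Proof of Theorem \ref{T4}}\label{rate}
Write $\br w=1+|w|$ and $\Omega=D(0,\delta_1/r_n)$, where $\delta_1$ is small and fixed. Let $V$ be either of $V_0$ and $\tilde V_n$. Let $W$ be given by Lemma \ref{weight} with $T=T_0$, and with $\psi=Q_0$ or $\psi=\psi_n$ respectively. Then $W\le V+C$ in $\C$, and in $\Omega$
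\begin{equation}\label{Wprop}
\Lap W\ge c_0\br w^{\rho-2},\qquad e^{-W}\le C\varpi e^{-V},\qquad\varpi(w):=\max(1,T_0/|w|)^{2c^+},
\end{equation}
for some $c_0>0$. Fix $z\ne0$ such that $\delta:=(r_n\br z)^\eps$ is small, and put
$$d=\br z^{1-\lambda},\qquad u=(w-z)/d.$$
All constants below are independent of $z$ and $n$. If $\varrho\ge d$ and $|w-z|\le\varrho$, then
\begin{equation}\label{geom}
\br w^{\lambda-1}\varrho\ge c_0(\varrho/d)^{\gamma},\qquad\gamma=\min(1,\lambda)/(1+\lambda).
\end{equation}
Indeed, if $\varrho\le\br z/2$, the left side is comparable to $\varrho/d$. Otherwise $\br w\le3\varrho$, so the left side is at least $c_0\varrho^{\min(1,\lambda)}$, while $\varrho/d\le C\varrho^{1+\lambda}$.

Take $\varrho=T_1d$ with a large constant $T_1$. Define $W^z$ by adding to $W$, in $D(z,\varrho)$, the non-positive function
$$\log(|w-z|^2/\varrho^2)+1-|w-z|^2/\varrho^2,$$
whose Laplacian is $\delta_z-\varrho^{-2}$. By \eqref{Wprop} and \eqref{geom}, $W^z$ is subharmonic. A function in $L^2(e^{-W^z}dA)$ which is holomorphic near $z$ must vanish at $z$.

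\begin{lem}\label{moments}
Let $k$ be the reproducing kernel at $z$ of the holomorphic functions in $L^2(\Omega,e^{-V}dA)$, normalized to have norm one. For each $m\geq1$, if $\delta$ is small enough, then $\int_\Omega\br u^m|k|^2\varpi e^{-V}dA\le C_m$.
\end{lem}

\begin{proof}
Let $\omega=\max(1,|u|/T_1)^m$ and $\mathcal M=\int_\Omega\omega|k|^2e^{-V}dA<\infty$. On $D(0,2T_0)$, $\omega$ varies by a factor which is bounded independently of $T_1$. The maximum principle for $k$ therefore gives $\int\omega|k|^2\varpi e^{-V}dA\le C_m\mathcal M$.

Apply \eqref{H} in $\Omega$ with the subharmonic weight $W^z+\log\omega$. We obtain $v$ with $\dbar v=k\dbar\omega$ and $v(z)=0$. By \eqref{Wprop} and \eqref{geom},
$$\int_\Omega|v|^2\omega^{-1}e^{-V}dA\le C_m\int_{\Omega\cap\{|u|\ge T_1\}}\frac{\omega|k|^2\varpi e^{-V}}{|w-z|^2\br w^{\rho-2}}\,dA\le C_mT_1^{-2\gamma}\mathcal M.$$
Choose $T_1$ so that the right side is at most $\mathcal M/4$. The function $\omega k-v$ is holomorphic and equals $k(z)$ at $z$, so its inner product with $k$ is $1$. Hence $\mathcal M=1+\langle v,k\rangle\le1+\mathcal M/2$, and $\mathcal M\le2$.
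\end{proof}

Let $V'$ be the other one of the two weights. By hypothesis, $|\Lap(V'-V)|\le C(r_n^\eps|w|^{\rho-2+\eps}+r_n^2)$ in $\Omega$. Let $u_0=-z/d$. Then $|w|/\br z\le\br u$ and $\br z/|w|\le C\br u(1+|u-u_0|^{-1})$. In the variable $u$, the Laplacian of $V'-V$ is therefore at most
$$C\delta\br u^{A}(1+|u-u_0|^{-\sigma})$$
in modulus, for some fixed $A$ and $\sigma<2$. Take its logarithmic potential, with the Weierstrass primary factor of a fixed genus larger than $A+2$ as kernel outside the unit disc. On any disc $\{|u|<T\}$ contained in $\Omega$, this gives
$$V'-V=\re G+E,\qquad|E|\le C\delta\br u^{A'},$$
where $G$ is holomorphic and $C,A'$ are fixed. We take $T=\delta^{-\eta}$, with $\eta>0$ so small that $\delta T^{A'}\le1$ and $\eta<1/\eps$. For small $\delta$ the disc then lies in $\Omega$, because $r_n|w|\le2T\delta^{1/\eps}$ on it.

Let $\chi$ be a cut-off supported in this disc and equal to $1$ for $|u|\le T/2$, with $|\dbar\chi|\le C/(Td)$. Put $f_0=\chi ke^{G/2}$. By Lemma \ref{moments},
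$$\int|f_0|^2e^{-V'}dA\le\int|\chi k|^2e^{-V-E}dA\le1+C\delta.$$
Now apply \eqref{H} in $\C$, with the weight $W^z$ belonging to $V'$. By \eqref{Wprop}, \eqref{geom} and Lemma \ref{moments} with $m\ge2/\eta$, we can solve $\dbar v=\dbar f_0$ with $v(z)=0$ and
$$\int|v|^2e^{-V'}dA\le C\int_{\Omega\cap\{|u|\ge T/2\}}|k|^2\varpi e^{-V}dA\le C\delta^2.$$
The function $f_0-v$ belongs to the global space attached to $V'$, that is, to $L^2_a(\mu_0)$ or, by \eqref{degree}, to $\calH_n$. If $R$ and $R'$ denote the Bergman functions of the global spaces attached to $V$ and $V'$, then
$$R'(z)\ge(1-C\delta)|k(z)|^2e^{-V(z)-E(z)}\ge(1-C'\delta)R(z).$$
The last step holds because restriction to $\Omega$ decreases norms. Since the roles of $V$ and $V'$ can be interchanged, $R_n(z)=R_0(z)(1+O(\delta))$. Theorem \ref{T4} follows on putting $\zeta=r_nz$. \qed

\end{document}
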